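# Sharp thresholds for entrywise limit theorems of the Laplacian spectral embedding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how sparse a random graph can be, and how weak its low-rank signal, before the leading eigenvectors of its normalized Laplacian stop being informative and entrywise Gaussian. For random dot product graphs, the known central limit theorem requires degrees $\omega(\log^4 n)$. We prove that on the largest component it holds down to minimum expected degree $\log n/\lceil\pi/(2\arccos\theta)\rceil$, where $\theta$ is the smallest nonzero population eigenvalue. Apart from boundary cases, the embedding is inconsistent below this level. For signals of the same order as the noise, we obtain the exact threshold and the entrywise Gaussian limit above it. The normalized Laplacian attains the Kesten–Stigum threshold precisely when the average degree is asymptotically at least $\frac{2}{3-\log 2}\log n$. We also find the exact amount of regularization that restores both limit theorems at every diverging degree.

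## 1 Introduction

Many network models are signal-plus-noise matrix models: the adjacency matrix $A$ is a low-rank expectation plus independent noise. Inference about one vertex then rests on a limit theorem for one row of the leading eigenvector matrix. Xie [25] proved such theorems for $A$ when the average degree $d$ is at least of order $\log n$.

The standard spectral clustering algorithms [16, 21] use the normalized Laplacian $D^{-1/2}AD^{-1/2}$ instead. For this matrix, the limit theorem of Tang and Priebe [23] requires $d=\omega(\log^4n)$. Section 6 of [25] leaves open whether logarithmic degrees suffice.

### 1.1 Overview

We answer this question and locate the thresholds at which the limit theorem fails.

For signals of order one, the theorem of [23] holds on the largest component well below the connectivity threshold. The exact threshold is a step function of the signal strength (Theorems 3.1 and 3.2).

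For signals of order $d^{-1/2}$, the entries have a different Gaussian limit. We compute the least signal strength for which it holds, and show that weaker signals are invisible to any fixed number of leading eigenvectors (Theorem 3.3).

The same theorems cover the regularized Laplacian, in which $\tau$ is added to each degree. For strong signals, an explicit constant $\tau$ suffices at every diverging degree. For weak signals, $\tau=d$ attains the Kesten–Stigum threshold at every diverging degree, and no other multiple of $d$ does.

### 1.2 A motivating example

Give each vertex a uniform label in $\{\pm1\}$. Join two vertices with probability $(1+\theta)d/n$ if their labels agree and $(1-\theta)d/n$ otherwise. Suppose $d/\log n\to b$, and put

$$h(x)=x\log x-x+1,\qquad b_*=\frac1{1+h(1/2)}=\frac{2}{3-\log 2}\approx0.867 .$$

For $1/2<b<b_*$, let $\alpha=\alpha(b)\in(0,1/2)$ solve $b\{1+h(\alpha)\}=1$. For $b\ge b_*$, put $\alpha=1/2$. Our results give the following conditions for the second eigenvector of the Laplacian of the largest component to be correlated with the labels.

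| Degree | Sharp condition | Obstruction |
|---|---|---|
| $b\ge b_*$ | $\theta\sqrt d>1$ | the bulk of the spectrum |
| $1/2<b<b_*$ | $\theta\sqrt d>\sqrt{(1-\alpha)/\alpha}$ | a leaf attached to a vertex of degree $\alpha d$ |
| $\frac1{k+1}<b<\frac1k$, $k\ge2$ | $\theta>\cos\frac{\pi}{2k}$ | a pendant path with $k$ vertices |

The example in [25] has $\theta=17/19$. For it, the threshold is $d=\frac14\log n$, and adding $\tau=1/4$ to each degree gives the limit theorem for every $d\to\infty$.

### 1.3 Related work

Limit theorems for Laplacian eigenvectors begin with [23]. Generalized Laplacians are treated in [11] for degrees above $\log^8n$, and a family of degree normalizations is studied in [18]. At logarithmic degree, [9] proves exact recovery with Laplacian eigenvectors.

For Erdős–Rényi graphs, the spectral gap of the normalized Laplacian is studied in [7, 12] and the semicircle law in [6]. Hoffman, Kahle and Paquette [12] proved that the nontrivial eigenvalues of the giant component are $O(d^{-1/2})$ for $b>1/2$, and that $1/2$ cannot be lowered. Ducatez and Rivier [10] found that pendant paths make the gap of the combinatorial Laplacian $D-A$ a step function of $b$. Their result is the closest precedent for the last row of the table. The extreme adjacency eigenvalues were determined in [1, 2, 24].

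Regularization by $\tau$ appears in [5, 19], and [19] recommends the average degree. Concentration for large $\tau$ is proved in [13], and [26] identifies dangling trees as a cause of failure without regularization. The value $\tau=\theta^{-2}-1$ was proposed in [8] through a connection with the Bethe–Hessian, whose use for community detection is studied in [20, 22].

Our proofs borrow several ideas. The quadratic form bound in Lemma A.2 and the radial test vectors follow [1, 3]. Sums over self-avoiding paths come from [14, 15]. The extremality of paths in Lemma B.1 is a discrete form of Nicaise's inequality [17]. We also use the IMS localization formula from the theory of Schrödinger operators.

### 1.4 Organization

Section 2 sets up the models, Section 3 states the main results, Section 4 gives applications, and Section 5 discusses what remains open. The proofs are in the Supplement.

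### 1.5 Notations

We write $\|\cdot\|$ for Euclidean and spectral norms and $\|\cdot\|_F$ for the Frobenius norm. The orthogonal factor in the polar decomposition of a square matrix $M$ is $\operatorname{sgn}(M)$. An event holds *w.h.p.* if its probability tends to one. Limits of random quantities are in probability, except that $\Rightarrow$ denotes convergence in distribution. For matrices and vectors, $o_P(\cdot)$ and $O_P(\cdot)$ refer to the norm. Constants $c,C>0$ do not depend on $n$.

## 2 Preliminaries

### 2.1 Setup

Given latent variables, $A$ is symmetric with independent entries $A_{ij}\sim\text{Bernoulli}(P_{ij})$ for $i\le j$. Let $G$ be its graph, and put

$$E=A-P,\qquad D_i=\sum_jA_{ij},\qquad d_i=\sum_jP_{ij},\qquad D=\operatorname{diag}(D_i),\qquad \mathcal D=\operatorname{diag}(d_i).$$

Throughout, $d=n\rho_n$ satisfies $d\to\infty$ and $d\le n^{1/10}$.

Let $V$ be the component of $G$ with more than $n/2$ vertices, which exists w.h.p. For $\tau\ge0$, let $T$ be diagonal with $T_{ii}=(D_i+\tau)^{-1/2}\mathbf 1\{i\in V\}$. The Laplacian is $L=TAT$. Its eigenvalues are $\lambda_1\ge\lambda_2\ge\cdots$, with orthonormal eigenvectors $v_1,v_2,\dots$.

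**Model S (strong signals).** The rows $x_i\in\mathbb R^r$ of $X$ are i.i.d. from a fixed law with nonsingular second moment matrix. For some $\delta>0$, we have $\delta\le x^\top y\le1$ for all $x,y$ in its support. Set $P=\rho_nXX^\top$ and

$$w(x)=x^\top\mathbb Ex_1,\qquad w_*=\min_{\text{support}}w,\qquad \Delta=\mathbb E\frac{x_1x_1^\top}{w(x_1)} .$$

The eigenvalues of $\Delta$ are $1=\theta_1>\theta_2\ge\dots\ge\theta_r>0$. Put $\theta_j=0$ for $j>r$.

The population embedding $\bar X$ has rows $\bar x_i=(\rho_n/d_i)^{1/2}x_i$, and $\Delta_n=\bar X^\top\bar X\to\Delta$. The Laplacian spectral embedding is $\hat X=\hat U\operatorname{diag}(\lambda_1,\dots,\lambda_r)^{1/2}$, where $\hat U=[v_1,\dots,v_r]$. Its rows are $\hat x_i$.

**Model W (weak signals).** The vectors $\xi_i\in\mathbb R^m$ are i.i.d. from a fixed bounded law with mean zero and identity covariance. For fixed $s_1\ge\dots\ge s_m\ge0$, set

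$$P_{ij}=\frac dn\Big(1+d^{-1/2}\sum_{a=1}^ms_a\xi_{ia}\xi_{ja}\Big).$$

Write $u_0=n^{-1/2}\mathbf 1$ and $u_a=n^{-1/2}(\xi_{ia})_{i\le n}$. The Kesten–Stigum threshold is $s_a=1$.

### 2.2 Entrywise eigenvector analysis framework

The usual entrywise expansion assumes that the normalized noise $TET$ is small in norm. At the degrees considered here, this can fail. We show instead that its large eigenvalues come from a forest around the vertices of low degree, and we compute them. We then construct approximate signal eigenvectors. Their accuracy in $\ell_2$ transfers to a single row by exchangeability.

A *pendant tree* is a vertex set $J$ that induces a tree and is joined to the rest of the graph by exactly one edge. The endpoint of that edge in $J$ is the root. The *value* of $J$ is the largest eigenvalue of

$$\Big(A_{ij}\big/\sqrt{(D_i+\tau)(D_j+\tau)}\Big)_{i,j\in J},$$

which depends only on the rooted tree and $\tau$. Let $\Lambda_k(\tau)$ be the largest value of a rooted tree with at most $k$ vertices. Put $\Lambda_0=0$ and $\Lambda_\infty=\sup_k\Lambda_k$. Lemma B.1 shows that

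$$\Lambda_k(0)=\cos\frac{\pi}{2k}\quad(k\ge1),\qquad \Lambda_\infty(\tau)=(1+\tau)^{-1/2}.\tag{2.1}$$

## 3 Entrywise limit theorems for the eigenvectors

### 3.1 Main results

**Theorem 3.1.** *In Model S, fix $\tau\ge0$. Suppose $\log n/(w_*d)\to\ell\in[0,\infty]$, where $\ell$ is not a positive integer. Put $\Lambda=\Lambda_{\lfloor\ell\rfloor}(\tau)$. Then, for every fixed $j$,*

$$\lambda_j\to\max(\theta_j,\Lambda).$$

*If $e$ is a unit eigenvector of $\Delta$ with eigenvalue less than $\Lambda$, then $\langle v_j,\bar Xe\rangle\to0$ for every fixed $j$. In particular, if $\theta_r<\Lambda$, the embedding is inconsistent:*

$$\min_{W\text{ orthogonal}}\|\hat XW-\bar X\|_F\ge\sqrt{\theta_r}-o_P(1).$$

**Theorem 3.2.** *In the setting of Theorem 3.1, suppose $\theta_r>\Lambda$. Let $W=\operatorname{sgn}(\hat U^\top\bar X\Delta_n^{-1/2})$ and $\psi_i=x_id/d_i$. For each fixed $i$,*

$$n\rho_n^{1/2}(W^\top\hat x_i-\bar x_i)=d_i^{-1/2}\sum_jE_{ij}\big(\Delta_n^{-1}\psi_j-\tfrac12\psi_i\big)+O_P(d^{-1/2}).\tag{3.1}$$

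*Jointly with $x_i$, the left side converges in distribution to $\Sigma(x_i)^{1/2}Z$. Here $Z$ is an independent standard normal vector and, with $y$ distributed as $x_1$,*

$$\Sigma(x)=\mathbb E\Big[\frac{x^\top y}{w(x)}\,g(x,y)g(x,y)^\top\Big],\qquad g(x,y)=\frac{\Delta^{-1}y}{w(y)}-\frac{x}{2w(x)} .$$

By (2.1), the thresholds are explicit.

**Corollary 3.1.** *Consider Model S with $r\ge2$.*

1. *Let $\tau=0$ and $K=\lceil\pi/(2\arccos\theta_r)\rceil$. If $\liminf w_*d/\log n>1/K$, the conclusions of Theorem 3.2 hold. If $\limsup w_*d/\log n<1/K$ and $\pi/(2\arccos\theta_r)$ is not an integer, the embedding is inconsistent.*
2. *If $\tau>\theta_r^{-2}-1$, the conclusions of Theorem 3.2 hold for every $d\to\infty$. If $\tau<\theta_r^{-2}-1$ and $d=o(\log n)$, the embedding is inconsistent.*

For weak signals, we consider two cases and define a threshold $t_*\ge1$ in each.

- **(a)** $\tau=0$ and $d/\log n\to b\in(1/2,\infty]$. Put $t_*=\sqrt{(1-\alpha)/\alpha}$, with $\alpha=\alpha(b)$ as in Section 1.2.
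- **(b)** $\tau=\sigma d$ for a fixed $\sigma>0$, with $d\to\infty$ arbitrarily slowly. Put $t_*=\max(\sigma,1/\sigma)^{1/2}$. One may replace $d$ in the definition of $\tau$ by the observed average degree.

**Theorem 3.3.** *Consider Model W in case (a) or (b). Assume that no $s_a$ equals $t_*$, and let $m_+$ be the number of indices with $s_a>t_*$. Put $\hat\lambda_j=(d+\tau)d^{-1/2}\lambda_j$.*

1. *For $1\le a\le m_+$, we have $\hat\lambda_{a+1}\to s_a+1/s_a$. Let $\hat U_+=[v_2,\dots,v_{m_++1}]$ and $W=\operatorname{sgn}(\hat U_+^\top[u_1,\dots,u_{m_+}])$. For each fixed $i$, jointly with $\xi_i$,*

$$\Big(\sqrt n\,(\hat U_+W)_{ia}\Big)_{a\le m_+}\Rightarrow\Big(\sqrt{1-s_a^{-2}}\;\xi_{ia}+Z_a/s_a\Big)_{a\le m_+},$$

*where the $Z_a$ are independent standard normal variables, independent of $\xi_i$.*

2. *Suppose that case (a) holds, or that case (b) holds with either $\sigma=1$ or $d=o(\sqrt{\log n})$. Then $\hat\lambda_j\to t_*+1/t_*$ for every fixed $j\ge m_++2$. Moreover, $\langle v_j,u_a\rangle\to0$ for every fixed $j$ and every $a>m_+$.*

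**Remark 1.** If $\tau=0$ and $b<1/2$, no weak signal is visible: $\langle v_j,u_a\rangle\to0$ for all fixed $j$ and all $a\ge1$. This is proved at the end of Section C.2.

### 3.2 Comparison with existing results

The covariance in Theorem 3.2 is the sparse-case covariance of [23]. Since $K\ge2$, the condition $d=\omega(\log^4n)$ can always be replaced by $w_*d\ge(1/2+\varepsilon)\log n$. This settles the question in [25].

The limit in Theorem 3.3 has the overlap familiar from spiked Wigner matrices [4]. What changes in a sparse graph is the threshold $t_*$.

Neither the adjacency matrix nor the Laplacian is uniformly better. For strong signals, the adjacency matrix keeps its informative outliers when $d\gg\sqrt{\log n/\log\log n}$ [2], so the unregularized Laplacian fails first. For weak signals, the order is reversed. The adjacency noise has the Wigner edge only when $b\ge1/(\log4-1)\approx2.59$ [1, 24], whereas the Laplacian has it from $b_*\approx0.867$.

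## 4 Applications

### 4.1 The spectral gap of Erdős–Rényi graphs

**Corollary 4.1.** *Let $d/\log n\to b$. The second largest eigenvalue of $D^{-1/2}AD^{-1/2}$ on the giant component of $G(n,d/n)$ is*

$$\lambda_2=(1+o_P(1))\times\begin{cases}2/\sqrt d,& b\ge b_*,\\[2pt] 1/\sqrt{\alpha(1-\alpha)d},&1/2<b<b_*,\\[2pt] \cos(\pi/2k),&\frac1{k+1}<b<\frac1k,\ k\ge2.\end{cases}$$

*Proof.* Apply Theorem 3.3 with $m=1$ and $s_1=0$, and Theorem 3.1 with $r=1$. Our model allows loops. W.h.p. they occur only at vertices of degree at least $d/2$, so removing them changes $L$ by $O(1/d)$. ∎

### 4.2 Community detection

In the example of Section 1.2, suppose $\theta\sqrt d=s>t_*$. Classify vertices by the signs of $v_2$, up to a global sign. By Theorem 3.3, a given vertex is misclassified with probability tending to $\mathbb P(Z>\sqrt{s^2-1})$.

With $\tau$ equal to the average degree, this holds for all $s>1$ and all $d\to\infty$. If $d=o(\sqrt{\log n})$, every choice $\tau=\sigma d$ with $\sigma\ne1$ misses a nonempty interval of signals above the Kesten–Stigum threshold. This justifies the default of [19].

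## 5 Discussion

Some cases are not covered. We assume i.i.d. latent variables and edge probabilities of a common order, and Model W has asymptotically equal expected degrees. We exclude ties such as $\theta_r=\Lambda$, as well as the windows around $w_*d=(\log n)/k$. For $\tau=\sigma d$ with $\sigma\neq1$, the condition $s_a>t_*$ is proved sufficient at all degrees, but necessary only when $d=o(\sqrt{\log n})$.

---

# Supplement: Proofs

## A Technical preparations

Except when using exchangeability, we condition on a sequence of latent variables for which the law of large numbers holds. In both models,

$$\delta d/n\le P_{ij}\le(1+o(1))d/n$$

for some $\delta>0$. In Model S, $d_i=(w(x_i)+o(1))d$ uniformly in $i$. In Model W, $P_{ij}=(1+O(d^{-1/2}))d/n$ and $\langle u_a,u_{a'}\rangle\to\mathbf 1\{a=a'\}$ for $0\le a,a'\le m$.

We use three standard facts.

- **Chernoff bound.** A sum of independent Bernoulli variables with mean $\mu$ deviates beyond $\gamma\mu$ with probability at most $e^{-\mu h(\gamma)}$.
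- **Davis–Kahan bound.** Let $M$ and $\Theta$ be symmetric. If $\Pi$ projects onto the eigenvalues of $M$ that are at most $\lambda_{\min}(\Theta)-\eta$, then $\|\Pi Y\|_F\le\|MY-Y\Theta\|_F/\eta$.
- **Exchangeability.** If a matrix has $n$ exchangeable rows and Frobenius norm $O_P(a_n)$, each fixed row is $O_P(a_n/\sqrt n)$. The same holds with $o_P$.

**Theorem A.1** ([3, Theorem 2.5 and Lemma 4.1]). *Let $H$ be real symmetric with independent centered entries on and above the diagonal. Suppose $\mathbb EH_{ij}^2\le1/n$ and $|H_{ij}|\le1/q$, where $1\le q\le n^{1/10}$. Let $\varrho$ be the spectral radius of the matrix*

$$B_{(i,j),(k,l)}=H_{kl}\mathbf 1\{j=k,\ i\ne l\}.$$

*Then $\mathbb P(\varrho\ge1+\varepsilon)\le Cn^{3-cq\log(1+\varepsilon)}$ with universal constants. If $z^2\ne H_{ij}^2$ for all $i,j$, then $z$ is an eigenvalue of $B$ if and only if the following matrix is singular:*

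$$K(z)_{ij}=\mathbf 1\{i=j\}\Big(1+\sum_k\frac{H_{ik}^2}{z^2-H_{ik}^2}\Big)-\frac{zH_{ij}}{z^2-H_{ij}^2}.$$

**Lemma A.2.** *Fix $t\ge1$. W.h.p., for all $f\in\mathbb R^n$,*

$$|f^\top Ef|\le\frac{1+o(1)}{t\sqrt d}\sum_i(D_i+t^2d)f_i^2 .$$

*Proof.* The diagonal of $E$ has norm at most one and may be dropped. Take $q^2=(1+o(1))d$ with $q^2\ge n\max P_{ij}$, and let $H=E/q$.

Fix $\varepsilon>0$. W.h.p., $K(z)$ is nonsingular for all real $|z|\ge1+\varepsilon$. It tends to $I$ as $|z|\to\infty$, so it is positive definite for these $z$. Compare it with

$$I+z^{-2}\operatorname{diag}\Big(\sum_kH_{ik}^2\Big)-z^{-1}H.$$

The difference is at most $2q^{-1}z^{-2}H_{ij}^2$ off the diagonal and $2q^{-1}z^{-2}\sum_kH_{ik}^2$ on it. Using both signs of $z$ and $2|f_if_j|\le f_i^2+f_j^2$, we obtain

$$|f^\top Hf|\le\sum_i\Big(|z|+\frac{1+4/q}{|z|}\sum_kH_{ik}^2\Big)f_i^2 .$$

Now use $\sum_kH_{ik}^2\le(D_i+1)/q^2$, take $|z|=(1+\varepsilon)t$, and let $\varepsilon\to0$ slowly. ∎

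## B Auxiliary results

**Lemma B.1.** *Let $\mathcal F$ be a rooted forest with adjacency matrix $A_{\mathcal F}$. Choose $a_x>0$ at non-root vertices and $a_x\ge0$ at roots. Then*

$$|f^\top A_{\mathcal F}f|\le\sum_x\Big(a_x+\sum_{y\text{ child of }x}a_y^{-1}\Big)f_x^2.\tag{B.1}$$

*For every $\tau\ge0$,*

$$|f^\top A_{\mathcal F}f|\le(1+\tau)^{-1/2}\sum_x(\deg_{\mathcal F}x+\tau)f_x^2.\tag{B.2}$$

*Moreover, (2.1) holds.*

*Proof.* Summing $2|f_xf_y|\le a_yf_y^2+a_y^{-1}f_x^2$ over parent–child pairs gives (B.1). Taking $a_y=\sqrt{1+\tau}$ at non-roots and zero at roots gives (B.2).

A pendant star with $p$ leaves, rooted at its center, has value

$$\Big(\frac{p}{(p+1+\tau)(1+\tau)}\Big)^{1/2}.\tag{B.3}$$

Letting $p\to\infty$ and using (B.2) gives the formula for $\Lambda_\infty$.

Now let $\tau=0$ and $\omega=\pi/(2k)$, and consider a pendant tree with at most $k$ vertices. Let $n_x$ count $x$ and its descendants, and put $a_x=\cos(n_x\omega)/\cos((n_x-1)\omega)$. Then

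$$a_x=\cos\omega-\sin\omega\tan((n_x-1)\omega),\qquad a_y^{-1}=\cos\omega+\sin\omega\tan(n_y\omega)$$

for every $x$ and every non-root $y$. The numbers $n_y$ of the children of $x$ sum to $n_x-1$, and $\tan$ is superadditive on $[0,\pi/2)$. Hence the coefficient in (B.1) is at most $D_x\cos\omega$.

The path with $k$ vertices attains this bound, with $f=\cos(j\omega)$ at distance $j$ from its free end. ∎

For fixed $\varepsilon\in(0,1)$, put $S_\varepsilon=\{i:D_i\le(1-\varepsilon)d_i\}$. Let $N_{\varepsilon,R}$ be the set of vertices within distance $R$ of $S_\varepsilon$.

**Lemma B.2.**

1. *Each vertex lies in a component with more than $n/2$ vertices with probability at least $1-e^{-cd}$. This remains true after deleting a fixed set of $o(n)$ other vertices.*
2. *For fixed $\varepsilon$ and $R$, we have $\mathbb E|N_{\varepsilon,R}|\le ne^{-cd}$. W.h.p., $N_{\varepsilon,R}$ induces a forest.*
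3. *Fix positive numbers $\gamma_1,\dots,\gamma_p\ne1$ and a bound on the number of vertices. Consider trees in $G$ of that size containing distinct vertices $i_1,\dots,i_p$, where $D_{i_l}\le\gamma_ld_{i_l}$ if $\gamma_l<1$ and $D_{i_l}\ge\gamma_ld_{i_l}$ if $\gamma_l>1$. Their expected number is at most*
$$n\exp\Big\{-(1-o(1))\min_id_i\sum_lh(\gamma_l)\Big\}.$$

*Proof.* For part 1, count spanning trees of a component of size $k\le n/2$. The failure probability is at most

$$\sum_{k\le n/2}\binom n{k-1}k^{k-2}(2d/n)^{k-1}e^{-\delta dk/3}\le\sum_{k\ge1}\big(2ed\,e^{-\delta d/3}\big)^k\le e^{-cd}.$$

For the other parts, fix a labeled subgraph with $v$ vertices and $e$ edges. It is present with probability at most $(2d/n)^e$. The numbers of edges from its vertices to vertices outside it are independent of one another and of its presence. Chernoff's bound for these numbers proves part 3, since a factor $d^{O(1)}$ is $e^{o(d)}$.

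If $v\le\varepsilon\delta n/4$, each of these numbers has mean at least $(1-\varepsilon/2)d_i$. Therefore the probability that the subgraph is present and $p$ specified vertices of it lie in $S_\varepsilon$ is at most

$$(2d/n)^ee^{-cdp}.\tag{B.4}$$

Applying (B.4) to paths gives the bound on $\mathbb E|N|$, where $N=N_{\varepsilon,R}$. We may thus assume $|N|\le\varepsilon\delta n/4$.

Suppose $G[N]$ has a cycle, counting loops as cycles. Take a shortest one, of length $l$. Distances along it equal distances in $G[N]$. Choose $p=\max(1,\lfloor l/(2R+1)\rfloor)$ of its vertices at mutual distance at least $2R+1$.

Their shortest paths to $S_\varepsilon$ lie in $N$ and are disjoint. Shorten each path so that it starts at its last vertex on the cycle. The result is a unicyclic subgraph with $v=e\le l+pR$ that contains $p$ vertices of $S_\varepsilon$.

There are at most $\{2(R+1)\}^l$ such marked shapes, and $l\le(4R+2)p$. By (B.4), their expected number is at most

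$$\sum_{l\ge1}\{2(R+1)\}^l(2d)^{l+pR}e^{-cdp}\to0.\qquad∎$$

In particular, the set $\mathcal B=V^c\cup\{i:|D_i-d_i|>d^{3/4}\}$ satisfies

$$\mathbb E|\mathcal B|\le ne^{-c\sqrt d}.\tag{B.5}$$

**Lemma B.3.** *Let $\mathcal E_J$ be events indexed by sets of $k$ vertices. Suppose $\mathcal E_J$ is determined by the pairs meeting $J$, and implies that $J$ is connected and has an edge leaving it. Suppose a deterministic $\kappa=n^{o(1)}$ bounds $k$, $d$, the total degree of an occurring set, and the number of occurring sets through any vertex. If $\sum_J\mathbb P(\mathcal E_J)\ge n^\gamma$ for a fixed $\gamma>0$, then the number of occurring sets inside $V$ tends to infinity in probability.*

*Proof.* Let $Y$ count the occurring sets, and let $Y^e$ be the count after resampling the pair $e$. Then $(Y-Y^e)_+\le2\kappa$. Given $G$, the expected number of pairs meeting an occurring set that change when resampled is at most $\kappa+2\kappa^2$. The Efron–Stein inequality gives

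$$\operatorname{var}Y\le\sum_e\mathbb E(Y-Y^e)_+^2\le6\kappa^3\,\mathbb EY .$$

Thus $Y/\mathbb EY\to1$. Now condition on the pairs meeting $J$, and apply Lemma B.2(1) in $G-J$ to the outer endpoint of a leaving edge. The expected number of occurring sets outside $V$ is then $o(\mathbb EY)$. ∎

We will apply this lemma to pendant trees of a given shape with $k$ vertices. If two distinct such trees intersect or are adjacent, their union is a component with at most $2k$ vertices. Hence a vertex lies in at most $4k$ of them. Those inside $V$ are disjoint and nonadjacent.

## C Proofs for strong signals

### C.1 Decomposition of the Laplacian

Call a vertex *low* if $D_i\le d^{3/4}$, and let $S$ be the set of low vertices. Let $\mathcal F$ consist of the edges meeting $S$, and put $L_{\mathcal F}=TA_{\mathcal F}T$. The graph $\mathcal F$ lies inside $N=N_{1/2,1}$, so it is w.h.p. a forest.

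**Proposition C.1.** *In Model S with fixed $\tau$,*

$$L=\bar X\bar X^\top+L_{\mathcal F}+o_P(1).\tag{C.1}$$

*W.h.p., $\|L_{\mathcal F}\|\le\Lambda_\infty(\tau)$. For each integer $k\ge0$, the following hold.*

1. *If $\limsup\log n/(w_*d)<k+1$, then $\|L_{\mathcal F}\|\le\Lambda_k(\tau)+o_P(1)$.*
2. *If $k\ge1$ and $\liminf\log n/(w_*d)>k$, then w.h.p. $\lambda_j\ge\Lambda_k(\tau)$ for every fixed $j$.*

*Proof.* By (B.5) and $T_{ii}\le1$,

$$\|\rho_n^{1/2}TX-\bar X\|_F^2\le\frac Cn\sum_i(\sqrt{d_i}\,T_{ii}-1)^2\to0 .$$

Thus $TPT=\bar X\bar X^\top+o_P(1)$.

Let $E'$ and $P'$ be $E$ and $P$ with the rows and columns in $S$ set to zero. Then

$$E=E'+A_{\mathcal F}-(P-P').$$

Lemma A.2 gives $\|TE'T\|\le3d^{-1/4}$ w.h.p. Also $\|P-P'\|_F\le Cd\sqrt{|S|/n}\to0$. This proves (C.1). The bound by $\Lambda_\infty$ follows from (B.2).

For part 1, suppose a component of $\mathcal F$ contains $k+1$ low vertices. It then contains $k+1$ of them in a tree with at most $2k+1$ vertices. Lemma B.2(3), with small $\gamma_l$, shows that w.h.p. no such tree exists.

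Every vertex therefore has at most $k$ low neighbors. By Cauchy–Schwarz,

$$\sum_{i\in S,\,j\notin S}A_{ij}|f_if_j|\le\Big(\sum_{i\in S}D_if_i^2\Big)^{1/2}\Big(kd^{-3/4}\sum_{j\notin S}D_jf_j^2\Big)^{1/2}.$$

So the block of $L_{\mathcal F}$ between $S$ and $S^c$ has vanishing norm. The remaining block is a direct sum over trees in $S\cap V$ with at most $k$ vertices. Each has a leaving edge, and further leaving edges only decrease its nonnegative entries. Its norm is thus at most $\Lambda_k(\tau)$.

For part 2, take a rooted tree with $k'\le k$ vertices that attains $\Lambda_k(\tau)$. For each $\varepsilon>0$, a positive fraction of the vertices have $d_i\le(w_*+\varepsilon)d$. The expected number of pendant copies on these vertices is at least

$$c\,n^{k'}(\delta d/n)^{k'-1}e^{-k'(w_*+2\varepsilon)d}\ge n^\gamma$$

for some $\gamma>0$, when $\varepsilon$ is small. By Lemma B.3, $V$ contains arbitrarily many disjoint nonadjacent copies. Eigenvalue interlacing proves the claim. ∎

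### C.2 Proof of Theorem 3.1

Setting the rows of $\bar X$ in $N$ to zero changes it by $o_P(1)$. After this change, the two terms in (C.1) act on disjoint sets of coordinates. Weyl's inequality and Proposition C.1 now give $\lambda_j\to\max(\theta_j,\Lambda)$.

The same decomposition gives $L\bar X-\bar X\Delta=o_P(1)$. If $\Delta e=\theta e$, it follows that

$$(\lambda_j-\theta)\langle v_j,\bar Xe\rangle\to0.$$

For $\theta<\Lambda$, this is the stated orthogonality. The last assertion follows because $\hat XWe$ lies in the span of $v_1,\dots,v_r$, while $\|\bar Xe\|^2\to\theta$. ∎

For Remark 1, the same proof in Model W gives $L=u_0u_0^\top+L_{\mathcal F}+o_P(1)$, so $Lu_a=o_P(1)$ for $a\ge1$. When $b<1/2$, pendant paths with two vertices give $\lambda_j\ge1/\sqrt2$ w.h.p. Hence $\langle v_j,u_a\rangle\to0$.

### C.3 Proof of Theorem 3.2

We use the hypothesis only through the bound $\lambda_{r+1}\le\theta_r-c$, valid w.h.p.

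**Step 1: an approximate invariant subspace.** Let $\Psi$ have the bounded rows $\psi_i$. Then

$$\bar X=(nd)^{-1/2}\mathcal D^{1/2}\Psi,\qquad P\Psi=\mathcal D\Psi\Delta_n .$$

Let $\mathcal Z$ have rows $z_i=\sum_jE_{ij}(\Delta_n^{-1}\psi_j-\psi_i)$, so that $A\Psi=(D\Psi+\mathcal Z)\Delta_n$. By Rosenthal's inequality, $z_i/\sqrt d$ and $(D_i-d_i)/\sqrt d$ have bounded moments of every order.

Put $\Phi=\Psi+\mathcal D^{-1}\mathcal Z$. Let $Y$ be $(nd)^{-1/2}(D+\tau I)^{1/2}\Phi$ with its rows outside $V$ set to zero. No edge leaves $V$, so

$$LY-Y\Delta_n=(nd)^{-1/2}T\mathcal R,\qquad \mathcal R=A\mathcal D^{-1}\mathcal Z-(D-\mathcal D)\mathcal D^{-1}\mathcal Z\Delta_n-\tau\Phi\Delta_n .$$

Condition on row $i$ of $A$, and consider $\sum_{j\ne i}A_{ij}z_j/d_j$. The terms involving $E_{ji}$ contribute $O(D_i/d)$. The rest is a centered linear form in independent variables $E_{jk}$ with $j,k\ne i$.The coefficient of $E_{jk}$ is $O((A_{ij}+A_{ik})/d)$, so the conditional second moment of this form is $O(D_i/d)$. Therefore

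$$\mathbb E\big(\|\mathcal R_i\|^2\mid\text{row }i\big)\le C\Big\{1+\frac{D_i^2}{d^2}+\frac{\|z_i\|^2\{1+(D_i-d_i)^2\}}{d^2}\Big\}.$$

The right side is bounded in $L^2$. Also $T_{ii}^2\le1/\max(D_i,1)$ and $\mathbb E\max(D_i,1)^{-2}\le Cd^{-2}$. Cauchy–Schwarz gives $\mathbb E\,T_{ii}^2\|\mathcal R_i\|^2\le C/d$, and hence

$$\|LY-Y\Delta_n\|_F=O_P(1/d).\tag{C.2}$$

**Step 2: linearization.** Let $\Xi$ be the matrix whose $i$th row is the leading term in (3.1). Expand $\sqrt{D_i+\tau}$ around $d_i$ using $|\sqrt{1+x}-1-x/2|\le x^2/2$, valid for $x\ge-1$. The moment bounds above, with Lemma B.2(1) for the rows outside $V$, give

$$\|Y-\bar X-(nd)^{-1/2}\Xi\|_F=O_P(1/d).\tag{C.3}$$

We have $\|(nd)^{-1/2}\Xi\|_F^2=O_P(1/d)$. Each entry of $(nd)^{-1/2}\bar X^\top\Xi$ is a linear form in $E$ with coefficients $O(1/(nd))$, so it has variance $O(1/(nd))$. Thus

$$Y^\top Y=\Delta_n+O_P(1/d),\qquad Y^\top\bar X=\Delta_n+O_P(1/d).\tag{C.4}$$

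**Step 3: alignment.** By (C.2) and the Davis–Kahan bound,

$$Y\Delta_n^{-1/2}=\hat UO+O_P(1/d),\qquad O=\hat U^\top Y\Delta_n^{-1/2}.$$

By (C.4), both $O^\top O$ and $O^\top\hat U^\top\bar X\Delta_n^{-1/2}$ equal $I+O_P(1/d)$. Hence $W=O+O_P(1/d)$.

Using (C.2) again,

$$W^\top\operatorname{diag}(\lambda_1,\dots,\lambda_r)W=(\hat UW)^\top L\hat UW=\Delta_n+O_P(1/d).$$

The matrix square root is Lipschitz near $\Delta$. Therefore $\hat XW=Y+O_P(1/d)$, and (C.3) gives

$$\|\hat XW-\bar X-(nd)^{-1/2}\Xi\|_F=O_P(1/d).$$

W.h.p., $\lambda_r>\lambda_{r+1}$ and $\hat U^\top\bar X$ is invertible. On this permutation-invariant event, $\hat XW$ does not depend on the choice of eigenbasis, and it is equivariant under relabeling the vertices. Without conditioning on the latent positions, the rows of the error matrix are therefore exchangeable. Each is $O_P(1/(d\sqrt n))$, which proves (3.1).

Given the latent positions, the leading term in (3.1) is a sum of independent centered vectors of norm $O(d^{-1/2})$. Its covariance tends to $\Sigma(x_i)$. Lindeberg's theorem completes the proof. ∎

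Corollary 3.1 follows from these arguments, (2.1), and the one-sided bounds in Proposition C.1. For its first part, use $k=K-1$ in the upper bound and $k=K$ in the lower bound.

## D Proof of Theorem 3.3

Put $H=E/\sqrt d$, $\Gamma=\sqrt{d+\tau}\,T$ and $\beta=t_*+1/t_*$. In case (a), set $\sigma=0$. Then

$$\frac{d+\tau}{\sqrt d}L=\sqrt d\,\Gamma u_0u_0^\top\Gamma+\sum_{a=1}^ms_a\Gamma u_au_a^\top\Gamma+\Gamma H\Gamma.\tag{D.1}$$

In case (b), the estimates below use only $\tau/d\to\sigma$, so they also cover the observed average degree.

### D.1 The norm of the noise

**Proposition D.1.** *In cases (a) and (b), $\|\Gamma H\Gamma\|\le\beta+o_P(1)$.*

*Proof.* Write $\|f\|_*^2=(d+\tau)^{-1}\sum_i(D_i+\tau)f_i^2$. We must bound $|f^\top Hf|/\|f\|_*^2$ for $f$ supported on $V$. If $\sigma\ge1$, Lemma A.2 with $t=\sqrt\sigma$ gives the result. Assume from now on that $\sigma<1$.

**Step 1: localization.** Fix a small $\varepsilon$ and a large integer $R$. Let $S=S_\varepsilon$ and $N=N_{\varepsilon,R+1}$. Define

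$$\varphi_i=\frac\pi2\min\Big\{1,\frac{(\operatorname{dist}(i,S)-1)_+}{R}\Big\},\qquad f_i'=f_i\cos\varphi_i,\qquad f_i''=f_i\sin\varphi_i .$$

Then $f'$ is supported on $N$, $f''$ vanishes on $S$, and $\|f\|_*^2=\|f'\|_*^2+\|f''\|_*^2$. Moreover,

$$f^\top Hf=f'^\top Hf'+f''^\top Hf''+\sum_{i,j}H_{ij}f_if_j\{1-\cos(\varphi_i-\varphi_j)\}.\tag{D.2}$$

Split the last sum using $H=(A-P)/\sqrt d$. An edge contributes only if both endpoints lie in $N\setminus S$, and then the factor in braces is $O(R^{-2})$. These edges form a forest by Lemma B.2. Applying (B.2) with parameter $d$ bounds their contribution by

$$CR^{-2}d^{-1}\sum_{i\notin S}(D_i+d)f_i^2\le CR^{-2}\|f\|_*^2 ,$$

where $C$ does not depend on $\varepsilon$ or $R$.

Every nonzero term involving $P$, both in the last sum and in $f'^\top Hf'$, has an index in $N$. Together these terms are at most

$$C\sqrt{d|N|/n}\,\|f\|^2\le Cd^{3/2}\sqrt{|N|/n}\,\|f\|_*^2=o_P(1)\|f\|_*^2 .$$

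Finally, Lemma A.2 with $t=1$ gives $|f''^\top Hf''|\le(2+C\varepsilon)\|f''\|_*^2$, because $(D+d)/(D+\sigma d)$ is decreasing in $D$.

It remains to bound $d^{-1/2}|f'^\top Af'|$ on the forest $G[N]$. If $\sigma>0$, (B.2) bounds it by

$$\frac{d+\tau}{\sqrt{d(1+\tau)}}\|f'\|_*^2=(\beta+o(1))\|f'\|_*^2.$$

Letting $R\to\infty$ and $\varepsilon\to0$ finishes case (b).

**Step 2: the forest in case (a).** Fix $0<\alpha'<\alpha$ and put $t=\sqrt{1/\alpha'-1}>1$. Since $b\{1+h(\alpha')\}>1$, we may take $\varepsilon<\alpha'$ so small that $b\{h(\varepsilon)+h(\alpha')\}>1$. Then also $2bh(\varepsilon)>1$.

By Lemma B.2(3), there is a constant $K_0=K_0(\varepsilon,b)$ such that, for any fixed bound on the size of a tree, the following hold w.h.p.

- **(F1)** No tree of that size contains more than $K_0$ vertices with $|D_i-d_i|\ge\varepsilon d_i$.
- **(F2)** No tree of that size contains two vertices of degree at most $\varepsilon d$.
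- **(F3)** Every neighbor of a vertex of degree at most $\varepsilon d$ has degree greater than $\alpha'd$.

Within a component of $G[N]$, the vertices of $S$ are linked by steps of length at most $2R+3$. By (F1), the component contains at most $K_0$ of them and has bounded diameter. By (F2), it contains at most one vertex of degree at most $\varepsilon d$.

Root each component at a vertex of least degree in $G$. Apply (B.1) with $a_y=tD_y/\sqrt d$ at non-roots and zero at roots.

If $D_x>\varepsilon d$, all children of $x$ have degree greater than $\varepsilon d$, and at most $K_0$ of them lie in $S$. The coefficient of $f_x'^2$ is therefore at most

$$\frac{tD_x}{\sqrt d}+\frac{\sqrt d}{t}\Big(\frac{(1+C\varepsilon)D_x}{d}+\frac{K_0}{\varepsilon d}\Big)\le\Big(t+\frac1t+C\varepsilon+o(1)\Big)\frac{D_x}{\sqrt d}.$$

If $D_x\le\varepsilon d$, then $x$ is a root. By (F3), its coefficient is at most

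$$\frac{\sqrt d}{t}\cdot\frac{D_x}{\alpha'd}=\Big(t+\frac1t\Big)\frac{D_x}{\sqrt d}.$$

Insert these bounds in (D.2). Then let $R\to\infty$, $\varepsilon\to0$ and $\alpha'\uparrow\alpha$. ∎

### D.2 Localized eigenvalues

**Proposition D.2.** *Suppose that case (a) holds with $b<b_*$, or that case (b) holds with $d=o(\sqrt{\log n})$. Then $\hat\lambda_j\ge\beta-o_P(1)$ for every fixed $j$.*

*Proof.* In case (b), fix $\kappa_0$ and consider pendant stars with $p=\lceil\kappa_0d\rceil$ leaves. Their expected number is at least

$$cn\binom{n-1}{p}\Big(\frac d{2n}\Big)^pe^{-2d(p+1)}\ge ne^{-Cd^2}=n^{1-o(1)}.$$

By Lemma B.3, $V$ contains arbitrarily many disjoint nonadjacent ones. By (B.3), their values multiplied by $(d+\tau)/\sqrt d$ tend to $\beta\sqrt{\kappa_0/(\kappa_0+\sigma)}$. Use interlacing and let $\kappa_0\to\infty$.

In case (a), fix $\alpha''\in(\alpha,1/2)$. Count leaves whose neighbor has degree $\lfloor\alpha''d\rfloor$. By Stirling's formula, their expected number is

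$$n^{1-b\{1+h(\alpha'')\}+o(1)},$$

and the exponent is positive. By Lemma B.3, $V$ contains arbitrarily many such leaves.

Take $\varepsilon$, $R$ and $N$ as in Section D.1. The ball of radius $R+1$ around such a leaf lies in $N$, so it is a tree. By (F2), different leaves lie in different components of $G[N]$.

Let $B_l$ be the set of vertices at distance $l$ from one of these leaves. Then $|B_0|=|B_1|=1$ and $|B_2|=\lfloor\alpha''d\rfloor-1$. W.h.p. all degrees are $O(d)$, so (F1) gives

$$|B_{l+1}|=(1+O(\varepsilon))\,d\,|B_l|,\qquad 2\le l\le R.$$

For $0\le l\le R$, let $e_l$ be the unit vector proportional to $D^{1/2}\mathbf 1_{B_l}$. The total degree of $B_l$ is $|B_l|+|B_{l+1}|$ for $l\ge1$, and $|B_{l+1}|$ edges join $B_l$ to $B_{l+1}$.

In the basis $(e_l)$, the compression of $\sqrt d\,L$ is therefore tridiagonal with zero diagonal. Its off-diagonal entries are

$$(\alpha'')^{-1/2}+o(1),\quad1+O(\varepsilon),\quad1+O(\varepsilon),\ \dots$$

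Put $t=\sqrt{1/\alpha''-1}>1$. The infinite matrix with off-diagonal entries $(\alpha'')^{-1/2},1,1,\dots$ has the square-summable eigenvector

$$(\sqrt{\alpha''},\,t^{-1},\,t^{-2},\dots)$$

with eigenvalue $t+1/t$. Truncating it gives a Rayleigh quotient of at least $t+1/t-C\varepsilon-o_R(1)-o(1)$, where $o_R(1)\to0$ as $R\to\infty$.

Different leaves give test vectors with disjoint nonadjacent supports. Apply the min–max principle, and then let $R\to\infty$, $\varepsilon\to0$ and $\alpha''\downarrow\alpha$. ∎

### D.3 Sums over self-avoiding paths

For $1\le a\le m$, define $y^a_{-1}=0$, $y_0^a=u_a$, and

$$y_k^a(i)=\sum_{i=i_0,i_1,\dots,i_k\text{ distinct}}H_{i_0i_1}\cdots H_{i_{k-1}i_k}\,u_a(i_k).$$

**Lemma D.3.** *For fixed $k,l\ge0$, the following hold.*

1. *$\langle y_k^a,y_l^{a'}\rangle\to\mathbf 1\{k=l,\ a=a'\}$ and $\langle u_0,y_k^a\rangle\to0$.*
2. *Given the latent variables, any finite collection of the variables $\sqrt n\,y_k^a(i)$, with $i$ fixed and $k\ge1$, converges to independent standard normal variables.*
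3. *$\Gamma H\Gamma y_k^a=y_{k+1}^a+y_{k-1}^a+o_P(1)$.*

*Proof.* We have $\mathbb EH_{ij}^2=(1+o(1))/n$ and $\sum_j\mathbb E|H_{ij}|^p\le Cd^{1-p/2}$ for $p\ge2$. For $k\ge1$,

$$y_k^a(i)=\sum_{j\ne i}H_{ij}\,\tilde y_{k-1}^a(j),\tag{D.3}$$

where $\tilde y$ is the same sum in $G-i$ and is independent of row $i$. Rosenthal's inequality and induction show that $\sqrt n\,y_k^a(i)$ has bounded moments of every order.

We next prove

$$Hy_k^a=y_{k+1}^a+y_{k-1}^a+o_P(1).\tag{D.4}$$

Products of independent centered variables indexed by different edge sets are orthogonal. In each sum below, an edge set occurs a bounded number of times.

Expand $\sqrt n\sum_jH_{ij}y_k^a(j)$ and classify the paths starting at $j$.

- Paths avoiding $i$ give $\sqrt n\,y_{k+1}^a(i)$.
- Paths that visit $i$ at step zero, or at a step greater than one, give products over $k+1$ distinct pairs with $k$ free vertices. Their sum has second moment $O(1/n)$.
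- Paths that visit $i$ at step one contain the factor $H_{ij}^2$. Replacing it by its mean produces an error with second moment $O(\sum_j\mathbb EH_{ij}^4)=O(1/d)$. After this replacement, summing over $j$ gives each path in $y_{k-1}^a(i)$ the coefficient $1+o(1)$.

Summing the squared errors over $i$ proves (D.4).

For $k\ge1$ and $0\le a'\le m$, the same orthogonality gives $\mathbb E\langle u_{a'},y_k^a\rangle^2=O(1/n)$. This proves part 1 when one of the two lower indices is zero. By (D.4) and the symmetry of $H$,

$$\langle y_{l+1}^{a'},y_k^a\rangle=\langle y_l^{a'},y_{k+1}^a+y_{k-1}^a\rangle-\langle y_{l-1}^{a'},y_k^a\rangle+o_P(1).$$

Induction on $l$ proves part 1.

For part 2, condition on $G-i$ in (D.3). By part 1 applied to $G-i$, the conditional covariance of the variables $\sqrt n\,y_k^a(i)$ tends to the identity. The conditional fourth moments of the summands sum to $O_P(1/d)$. Lyapunov's theorem applies.

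For part 3, write $y=y_k^a$. Let $\Gamma^+$ be the diagonal matrix that inverts $\Gamma$ on $V$ and vanishes elsewhere. Moment bounds and Cauchy–Schwarz give $\Gamma^+y=y+o_P(1)$. By Proposition D.1,

$$\Gamma H\Gamma y=\Gamma H(\mathbf 1_Vy)+o_P(1).$$

No edge joins $V$ to $V^c$, and $\|\Gamma\|\le C\sqrt d$. Hence

$$\|\Gamma H(\mathbf 1_{V^c}y)\|=d^{-1/2}\|\Gamma P(\mathbf 1_{V^c}y)\|\le Cd\,|V^c|^{1/4}\|y\|_4\to0.$$

Outside the set $\mathcal B$ in (B.5), we have $\Gamma_{ii}=1+O(d^{-1/4})$. Therefore

$$\|(\Gamma-I)Hy\|\le Cd^{-1/4}\|Hy\|+C\sqrt d\,|\mathcal B|^{1/4}\|Hy\|_4 .$$

Here $\|Hy\|=O_P(1)$ by (D.4). With $\pi_i=\sum_j|H_{ij}|\le(D_i+d_i)/\sqrt d$, Hölder's inequality gives

$$\|Hy\|_4^4\le\Big(\sum_i\pi_i^7\Big)^{1/2}\Big(\sum_j\pi_j\,y(j)^8\Big)^{1/2}=O_P(d^2/n).$$

Thus $(\Gamma-I)Hy=o_P(1)$ by (B.5). Combining this with (D.4) proves part 3. ∎

### D.4 Completion of the proof

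**Step 1: removing the top eigenvector.** By (B.5), $\Gamma u_a=u_a+o_P(1)$ for $0\le a\le m$. All terms in (D.1) except the first have norm $O_P(1)$. Thus $v_1=\pm u_0+o_P(1)$.

Let $Q=I-v_1v_1^\top$. Applying (D.1) to $v_1$ and using $QLv_1=0$ gives $\|Q\Gamma u_0\|=O_P(d^{-1/2})$. Consequently,

$$M:=\frac{d+\tau}{\sqrt d}QLQ=Q\Big(\sum_{a=1}^ms_au_au_a^\top+\Gamma H\Gamma\Big)Q+o_P(1).\tag{D.5}$$

The eigenvalues of $M$ are $\hat\lambda_2,\hat\lambda_3,\dots$ and a zero for $v_1$. Also $\|M\|=O_P(1)$.

**Step 2: spectral measures.** By Lemma D.3,

$$My_k^a=y_{k+1}^a+y_{k-1}^a+s_a\mathbf 1\{k=0\}\,y_0^a+o_P(1).\tag{D.6}$$

The vectors $y_k^a$ are asymptotically orthonormal. Hence the moments of the spectral measure of $M$ at $u_a$ converge to those of the Jacobi operator in (D.6), with $s=s_a$.

The spectral measure $\mu_s$ of this operator has Stieltjes transform $\mathsf m/(1-s\mathsf m)$, where $\mathsf m(z)=(z-\sqrt{z^2-4})/2$. It has density

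$$\frac{\sqrt{4-x^2}}{2\pi(1+s^2-sx)},\qquad -2<x<2,$$

together with an atom at $s+1/s$ when $s>1$. Its support is compact, so the spectral measures converge weakly in probability. For $a>m_+$,

$$\mu_{s_a}([\beta,\infty))=0.\tag{D.7}$$

**Step 3: counting outliers.** Fix $\eta>0$, and let $\Pi$ project onto the eigenvalues of $M$ greater than $\beta+\eta$. By (D.7), $\|\Pi u_a\|\to0$ for $a>m_+$.

If $\Pi$ had rank greater than $m_+$, its range would contain a unit vector $f$ orthogonal to $u_1,\dots,u_{m_+}$. Then (D.5) and Proposition D.1 would give $f^\top Mf\le\beta+o_P(1)$, a contradiction. Thus w.h.p. $\Pi$ has rank at most $m_+$.

**Step 4: proof of part 1.** For $1\le a\le m_+$, define

$$\zeta^a=\sqrt{1-s_a^{-2}}\sum_{k=0}^{k_n}s_a^{-k}y_k^a,$$

where $k_n\to\infty$ sufficiently slowly. By Lemma D.3 and (D.6), these vectors are asymptotically orthonormal and

$$M\zeta^a=(s_a+1/s_a)\zeta^a+o_P(1).$$

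Since $s_a+1/s_a>\beta$, Step 3 and the Davis–Kahan bound give the stated eigenvalue limits. They also show that the vectors $\zeta^a$ asymptotically span the range of $\hat U_+$.

The matrix of inner products $\langle\zeta^a,u_{a'}\rangle$, for $1\le a,a'\le m_+$, tends to the positive definite matrix $\operatorname{diag}(\sqrt{1-s_a^{-2}})$. Our choice of $W$ therefore gives

$$\|\hat U_+W-[\zeta^1,\dots,\zeta^{m_+}]\|_F\to0 .$$

By exchangeability, as in Section C.3, each fixed row of this difference is $o_P(n^{-1/2})$.

Finally, Lemma D.3(2) shows that $\sqrt n\,\zeta^a(i)$ converges to $\sqrt{1-s_a^{-2}}\,\xi_{ia}$ plus a centered normal variable. These normal variables are independent of one another and of $\xi_i$, with variances

$$(1-s_a^{-2})\sum_{k\ge1}s_a^{-2k}=s_a^{-2}.$$

**Step 5: proof of part 2.** Step 3 gives $\hat\lambda_j\le\beta+o_P(1)$ for $j\ge m_++2$.

If $t_*>1$, Proposition D.2 gives $\hat\lambda_j\ge\beta-o_P(1)$ for every fixed $j$. If $t_*=1$, the same bound follows from Step 2. Indeed, $\mu_{s_1}$ has positive density on $(-2,2)$, so any fixed finite family of disjoint open intervals in $(2-\eta,2)$ contains eigenvalues of $M$ w.h.p.

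For $a>m_+$ and fixed $j\ge2$, it follows that w.h.p. $\langle v_j,u_a\rangle^2$ is at most the mass that the spectral measure at $u_a$ gives to $[\beta-\eta,\infty)$. By Step 2 and (D.7), this tends to zero as $n\to\infty$ and then $\eta\to0$. For $j=1$, use $v_1=\pm u_0+o_P(1)$. ∎
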